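\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Information growth and fractal dimension of chaotic stationary states near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the information produced in time by a dissipative chaotic system with the information found by refining the scale in its fractal stationary state. The systems are arbitrary smooth perturbations, of size $\epsilon$, of a hyperbolic automorphism of the $d$-torus. Neither constant density nor isotropic contraction is assumed. It is proved that, for every $q>0$, the loss $d-D_q$ of generalized dimension equals the R\'enyi entropy production rate divided by the strongest contraction rate. The errors are a relative one which vanishes with $\epsilon$ and an absolute one smaller than any power of $\epsilon$. This law holds for all perturbations if and only if the most contracted subspace is dense in the torus. When this subspace is a dense line, the Kaplan-Yorke formula and a formula for every $D_q$ hold to all orders in $\epsilon$, without noise or any genericity assumption. We deduce a Green-Kubo formula for the dimension loss and a composition rule for subsystems with different incompleteness indices.
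\end{abstract}

\section{Introduction}

Our purpose is to prove a correspondence between time evolution and scale refinement for a class of dissipative chaotic systems in any dimension, and to determine which scale corresponds to a given time.

This correspondence is the starting assumption of Wang, Nivanen, Le M\'ehaut\'e and Pezeril \cite{WNLP} (see also \cite{WL}). They replace the dynamics by the iterated refinement of a fractal of dimension $d_f$, take the density to be constant, and impose on the relative cell volumes $s_i$ the incomplete normalization $\sum_is_i^{q_*}=1$ with $q_*=d_f/d$. They obtain the nonadditive information growth $R=\sum_is_i-\sum_is_i^{q_*}$ and relate it to $d_f-d$ and to the Tsallis and R\'enyi entropies. A smooth dissipative map does not in general satisfy these assumptions. Its density is far from constant, and it contracts at several different rates.

For the information dimension $D_1$, the expected answer is the Kaplan-Yorke formula \cite{FKYY}. In two dimensions it follows from Young's theorem \cite{Young}, and Chernov, Eyink, Lebowitz and Sinai \cite{CELS} obtained the dimension loss of the driven planar Lorentz gas. In higher dimension, the Ledrappier-Young theory \cite{LY85} only places $d-D_1$ between the entropy production divided by the strongest contraction rate and the same quantity divided by the weakest. Equality with the first value is known for suitable random maps \cite{LY88} and for typical members of some families of skew products \cite{GH,GPU}, and it can fail for product systems \cite{GH}. Recent work establishes the analogous formulas, under non-degeneracy hypotheses, for affine iterated function systems \cite{LPZ} and surface repellers \cite{LPTX}. Evans, Cohen, Searles and Bonetto \cite{ECSB} related the dimension loss near equilibrium to transport coefficients (see also \cite{AK}), but their dimension is the Kaplan-Yorke expression itself. To our knowledge, not even the leading coefficient of the true dimension loss has been established for an arbitrary perturbation of a system with several contraction rates.

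We consider maps at $C^r$ distance $\epsilon$ from a hyperbolic toral automorphism $A$ whose most contracted subspace $E$ is dense in the torus. Let $\chi$ be the contraction rate on $E$, $\sigma_q$ the R\'enyi entropy production rate, and $D_q$ the generalized dimension of the stationary state. We prove that for every integer $M$ and every $\eta\in(0,\chi)$ there are $r$ and $\epsilon_0$ such that, whenever $\epsilon\le\epsilon_0$,
\begin{equation}\label{main}
\frac{\sigma_q}{\chi+\eta}\le d-D_q\le\frac{\sigma_q}{\chi-\eta}+\epsilon^M
\qquad\text{for all }q>0 .
\end{equation}
If $E$ is a line, the Kaplan-Yorke dimension $D_{KY}$ satisfies in addition
\begin{equation}\label{KY}
|D_1-D_{KY}|\le\epsilon^M .
\end{equation}
The density of $E$ is also necessary for (\ref{main}) to hold for all perturbations.

The idea is that structure created after the time $\chi^{-1}\ln(1/\delta)$ is averaged out along $E$ inside each cell of size $\delta$. We use the arithmetic separation of Katznelson \cite{Katz} and smooth densities carried by graphs, the standard pairs of Dolgopyat \cite{Dol}. The new step is a counting argument on Fourier modes which makes the averaging accurate to all orders in $\epsilon$.

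\section{Incomplete normalization of a stationary state}

Let $A\in GL_d(\mathbb Z)$ have no eigenvalue of modulus one. Put $B=A^{-1}$ and let $e^\chi$ be the spectral radius of $B$. Write $\mathbb R^d=E\oplus F$, where $E$ is the sum of the generalized eigenspaces of $B$ for the eigenvalues of modulus $e^\chi$ and $F$ is the invariant complement. The density of $E$ in $\mathbb T^d$ is the condition
\begin{equation}
k\in\mathbb Z^d\ \text{ and }\ k\cdot s=0\ \text{ for all }s\in E\quad\Longrightarrow\quad k=0. \tag{D}
\end{equation}
It holds whenever the characteristic polynomial of $A$ is irreducible, because the integer vectors vanishing on $E$ span a proper rational subspace invariant under $A^T$.

Let $f$ be a diffeomorphism with $\epsilon=\|f-A\|_{C^r}>0$ small and $r\ge4$. It is an Anosov map. Its stationary state is the SRB measure $\mu=\lim f^n_*m$, where $m$ is Lebesgue measure. We work with the inverse $g=f^{-1}$, whose lift is $g(x)=Bx+G(x)$ with $G$ periodic and $\|G\|_{C^r}\le C\epsilon$. Constants $C,c$ do not depend on $f$, while constants $C_f$ may. Put
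\[
J=|\det Dg|,\qquad \psi=\ln J,\qquad \mathcal Lu=J\cdot u\circ g,\qquad S_nu=\sum_{j=0}^{n-1}u\circ g^j .
\]
The ensemble at time $n$ is $\nu_n=f^n_*m$, with density $\rho_n=\mathcal L^n1=e^{S_n\psi}$.

Divide the torus into cubic cells $Q_i$ of side $\delta$, with $1/\delta$ an integer, and put $p_i=\mu(Q_i)$. The information growths in time and in scale are the trace forms
\begin{equation}\label{R}
R_q(n)=\int(\rho_n^q-\rho_n)\,dm,\qquad
\widetilde R_q(\delta)=\sum_i\big(\delta^{d(1-q)}p_i^q-p_i\big).
\end{equation}
Their rates define $\sigma_q$ and $D_q$:
\begin{equation}\label{rates}
\sigma_q=\lim_{n\to\infty}\frac{\ln(1+R_q(n))}{(q-1)n},\qquad
d-D_q=\lim_{\delta\to0}\frac{\ln(1+\widetilde R_q(\delta))}{(q-1)\ln(1/\delta)} .
\end{equation}
At $q=1$ one first takes the limit $q\to1$. The second limit need not exist for $q\ne1$, and \emph{every statement about $D_q$ is meant for all of its limit points}. The second quotient is nondecreasing in $q$, being a multiple of a R\'enyi divergence.

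We use four standard facts. Let $P$ be the topological pressure of $g$, and let $\varphi$ be minus the logarithm of the Jacobian of $g$ along its unstable bundle.

\begin{enumerate}
\item[(a)] The measure $\mu$ is the equilibrium state of $\varphi+\psi$. The function $\Phi(q)=P(\varphi+q\psi)$ is convex and analytic, vanishes at $0$ and $1$, and satisfies
\begin{equation}\label{Phi}
\int\rho_n^q\,dm=e^{n\Phi(q)+o(n)},\qquad \int\rho_n^{q-1}\,d\mu=e^{n\Phi(q)+o(n)}
\end{equation}
\cite{Bowen,RuelleBook}. Hence $\sigma_q=\Phi(q)/(q-1)\ge0$ for $q>0$, and $\sigma_1=\int\psi\,d\mu$ is the mean phase space contraction.

\item[(b)] Fix a small $\zeta>0$. The $m$-measure and the $\mu$-measure of the set $\{y:\mathrm{dist}(f^jx,f^jy)\le\zeta,\ 0\le j\le n\}$ are both comparable to the inverse unstable Jacobian of $f^n$ at $x$, uniformly in $x$ and $n$ \cite{Bowen,KH}.

\item[(c)] There is a homeomorphism $H$ with $gH=HB$. For some $\alpha>0$, both $H-\mathrm{id}$ and $\varphi\circ H$ minus a constant have $C^\alpha$ norm at most $C\epsilon$ \cite{Ruelle97}. The pressure of $B$ is analytic on $C^\alpha$, and its second derivative at a constant is the asymptotic variance under $m$ \cite{RuelleBook}. In particular $|\Phi''|\le C\epsilon^2$ on $[0,2]$, so that
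\begin{equation}\label{lip}
|\sigma_q-\sigma_{q'}|\le C|q-q'|\qquad(0<q,q'\le2).
\end{equation}

\item[(d)] The measure $\mu$ is exact dimensional \cite{BPS}. Therefore $D_1$ exists, and the least number of cells carrying half of the probability is $\delta^{-D_1+o(1)}$ \cite{Young}.
\end{enumerate}

Fact (d) gives the meaning of the incomplete normalization in this setting. The cells counted there have volumes $s_i=\delta^d$, and
\begin{equation}\label{incomplete}
\sum_is_i^{q_*}=\delta^{o(1)}\ \text{ for }\ q_*=\frac{D_1}{d},\qquad
1+R=\sum_is_i=\delta^{\,d-D_1+o(1)} .
\end{equation}
Thus the index and the information growth of \cite{WNLP} are determined by $D_1$. It remains to compute $D_1$, and the other $D_q$, from the dynamics.

\section{Escape of the Fourier modes}

In this section and the next two we assume (D), fix $M\ge1$ and $\eta$, and take $\epsilon$ small. Decreasing $\eta$ only strengthens (\ref{main}). We may therefore choose a Euclidean norm with $E\perp F$ and
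\begin{equation}\label{norm}
e^{\chi-\eta/2}|s|\le|Bs|\le e^{\chi+\eta/2}|s|\quad(s\in E),\qquad \|B|_F\|\le e^{\chi-\eta}.
\end{equation}
For a frequency $k$, let $|k|$ be the dual norm and $|k|_E$ the norm of its restriction to $E$. Then $|B^Tk|_E\ge e^{\chi-\eta/2}|k|_E$. Put $e_k(x)=e^{2\pi ik\cdot x}$.

The complexification of $E$ has a basis of vectors $v_j$ whose entries are algebraic integers. For $k\in\mathbb Z^d\setminus\{0\}$, condition (D) makes some $k\cdot v_j$ a nonzero algebraic integer. Its conjugates are at most $C|k|$ in modulus, and their product is a nonzero integer. Hence, for some $\tau$,
\begin{equation}\label{dioph}
|k|_E\ge c|k|^{-\tau}.
\end{equation}

We now fix the parameters. Put $h=3(M+1)$ and $C_1=1+\ln(1+\|B\|)$. Choose an integer $\Lambda$ with $(\chi-\eta/2)(\Lambda-1)\ge\tau C_1+3$, and set
\[
\kappa=\frac1{2C_1\Lambda^h},\qquad n_0=\lfloor\kappa\ln(1/\epsilon)\rfloor,\qquad L=e^{n_0},\qquad n_*=\Lambda^hn_0 .
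\]
Finally, take integers $\ell\ge(M+1)/\kappa$ and $r>\max\{\ell+1,\ d+1+(M+2)/\kappa\}$. Note that $n_*\le\ln(1/\epsilon)$.

We follow the function $J-1$, which has zero mean, through $n_*$ applications of $\mathcal L$. One has
\[
\mathcal Le_k=e_{B^Tk}\,(1+v_k),\qquad v_k=Je^{2\pi ik\cdot G}-1 .
\]
For $0<|k|\le\epsilon^{-1/2}$ the $C^{r-1}$ norm of $v_k$ is at most $C\epsilon^{1/2}$, so $|\hat v_k(j)|\le C\epsilon^{1/2}(1+|j|)^{1-r}$. On these modes define
\[
\mathcal L_0e_k=e_{B^Tk},\qquad \mathcal Ke_k=\sum_{|j|\le L}\hat v_k(j)\,e_{B^Tk+j}.
\]
We call $\mathcal K$ a kick. In the norm given by the sum of the moduli of the Fourier coefficients, $\mathcal L_0$ has norm one and $\mathcal K$ has norm at most $C\epsilon^{1/2}$. Moreover
\begin{equation}\label{trunc}
\|(\mathcal L-\mathcal L_0-\mathcal K)e_k\|_\infty\le CL^{d+1-r}\le C\epsilon^{M+2}.
\end{equation}
\emph{A kick never produces the zero frequency.} Indeed, the coefficient in question is $\hat v_k(-B^Tk)=\int\mathcal Le_k\,dm=\int e_k\,dm=0$.

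Let $u_0$ be the part of $J-1$ with frequencies $|k|\le L$. It differs from $J-1$ by at most $C\epsilon^{M+2}$. Every frequency in $(\mathcal L_0+\mathcal K)^nu_0$ is nonzero and at most $L(1+\|B\|)^n$. This bound is at most $e^{C_1n}$ for $n\ge n_0$, and at most $\epsilon^{-1/2}$ for $n\le n_*$. The operators are therefore defined throughout. Since $\|\mathcal Lu\|_\infty\le(1+C\epsilon)\|u\|_\infty$, telescoping with (\ref{trunc}) gives
\[
\|\mathcal L^{n_*}(J-1)-(\mathcal L_0+\mathcal K)^{n_*}u_0\|_\infty\le Cn_*\epsilon^{M+2}\le\epsilon^{M+1}.
\]

Expand $(\mathcal L_0+\mathcal K)^{n_*}$ into words in $\mathcal L_0$ and $\mathcal K$. The words with at least $h$ kicks have total norm at most
\[
\sum_{j\ge h}(Cn_*\epsilon^{1/2})^j\le2\epsilon^{h/3}=2\epsilon^{M+1}.
\]
In any other word, one of the $h$ time intervals $(\Lambda^in_0,\Lambda^{i+1}n_0]$, $0\le i<h$, contains no kick. At its initial time $n=\Lambda^in_0$, each frequency satisfies $0<|k|\le e^{C_1n}$, and so $|k|_E\ge ce^{-\tau C_1n}$ by (\ref{dioph}). At its final time,
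\[
|k|_E\ge c\,e^{(\chi-\eta/2)(\Lambda-1)n-\tau C_1n}\ge ce^{3n}\ge L^2 .
\]
Later steps cannot undo this, because $e^{\chi-\eta/2}|k|_E-L\ge|k|_E$ when $|k|_E\ge L^2$ and $L$ is large. As $L^2\ge\epsilon^{-\kappa}$, we have proved
\begin{equation}\label{fourier}
\mathcal L^{n_*}(J-1)=\sum_{|k|\le\epsilon^{-1/2},\ |k|_E\ge\epsilon^{-\kappa}}c_ke_k+u,
\qquad\sum_k|c_k|\le C,\quad\|u\|_\infty\le C\epsilon^{M+1}.
\end{equation}

\section{Averaging along the strongest contraction}

Consider graphs $\gamma(s)=s+\omega(s)$ in $\mathbb R^d$, with $\omega:E\to F$, and positive weights $w$ on $E$. Call them \emph{admissible} if, everywhere on $E$,
\[
\|D^j\omega\|\le b\epsilon\quad(1\le j\le\ell+1),\qquad\|D^j\ln w\|\le b'\quad(1\le j\le\ell).
\]
Put $\langle s\rangle=(1+|s|^2)^{1/2}$. We fix $b'$ so that $e^{-\langle s\rangle}$ is admissible. The constant $b$ is chosen below, and we assume $b\epsilon\le1$.

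Let $\pi_E,\pi_F$ be the projections of the splitting. The map $T(s)=\pi_Eg(\gamma(s))=Bs+\pi_EG(\gamma(s))$ is a diffeomorphism of $E$. Its inverse satisfies $\|DT^{-1}\|\le e^{-\chi+3\eta/4}$, and its derivatives of orders $2,\dots,\ell+1$ are at most $C\epsilon$, with $C$ independent of $b$. We have $g\circ\gamma=\gamma'\circ T$, where $\gamma'$ is the graph of
\[
\omega'=(B\omega+\pi_FG\circ\gamma)\circ T^{-1}.
\]
Define also $w'=(w\cdot J\circ\gamma/|\det DT|)\circ T^{-1}$. The chain rule and (\ref{norm}) give, in supremum norm,
\begin{align*}
\|D^j\omega'\|&\le e^{-\eta/4}\|D^j\omega\|+C\epsilon,\\
\|D^j\ln w'\|&\le e^{-\chi+\eta}\|D^j\ln w\|+C(1+b')\epsilon .
\end{align*}
With $b=C/(1-e^{-\eta/4})$ and $\epsilon$ small, admissibility is thus preserved. A change of variables gives, for every Borel set $V\subset E$,
\begin{equation}\label{push}
\int_Vw\cdot(\mathcal Lu)\circ\gamma\,ds=\int_{T(V)}w'\cdot u\circ\gamma'\,ds .
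\end{equation}
We write $\gamma_n,w_n$ for the $n$th iterates and $T^n=\pi_Eg^n\circ\gamma$ for the composed map. The latter expands all vectors by at least $e^{(\chi-\eta)n}$.

Suppose that $w$ is admissible and integrable. If $|k|\le\epsilon^{-1/2}$, the derivatives of $we^{2\pi ik\cdot\omega}$ up to order $\ell$ are bounded by $Cw$. Integrating by parts $\ell$ times on $E$ gives
\[
\Big|\int_Ew\cdot e_k\circ\gamma\,ds\Big|\le C|k|_E^{-\ell}\int_Ew\,ds .
\]
Since $\kappa\ell\ge M+1$, Eq.~(\ref{fourier}) implies
\begin{equation}\label{small}
\Big|\int_Ew\cdot\big(\mathcal L^{n_*}(J-1)\big)\circ\gamma\,ds\Big|\le C\epsilon^{M+1}\int_Ew\,ds .
\end{equation}

Now put $Z_j=\int_Ew\cdot\rho_j\circ\gamma\,ds$. By (\ref{push}), $Z_j=\int_Ew_j\,ds$. From $\rho_{j+1}=\rho_j\cdot J\circ g^j$ we get $Z_{j+1}/Z_j=1+O(\epsilon)$, so $Z_j$ changes by a factor of at most $2$ during $n_*$ steps. On the other hand, $\rho_{j+1}-\rho_j=\mathcal L^j(J-1)$. For $j\ge n_*$ we apply (\ref{push}) $j-n_*$ times and then (\ref{small}), obtaining
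\[
|Z_{j+1}-Z_j|\le C\epsilon^{M+1}Z_{j-n_*}\le2C\epsilon^{M+1}Z_j .
\]
With $a=\epsilon^M$, it follows that
\begin{equation}\label{Z}
\tfrac12e^{-aj}\le Z_j/Z_0\le2e^{aj}\qquad(j\ge0).
\end{equation}

We need this estimate on unit balls of $E$, in the form
\begin{equation}\label{unit}
c\,(j+2)^{-C}e^{-aj}\le\int_{|s-s_0|<1}\rho_j(\gamma(s))\,ds\le Ce^{aj},
\end{equation}
for every admissible graph and every $s_0$. The upper bound is (\ref{Z}) with $w=e^{-\langle s-s_0\rangle}$.

For the lower bound, the indicator function of the ball $|s-s_0|<Y$ is at least
\[
e^{-\langle s-s_0\rangle}-e^{-Y/2}e^{-\langle s-s_0\rangle/2}.
\]
Apply (\ref{Z}) to both terms. The integral of $\rho_j\circ\gamma$ over this ball is at least $ce^{-aj}$ as soon as $Y\ge C+4j$. After $i=\lceil C\ln(j+2)\rceil$ steps, the image of a unit ball contains a ball of that radius, and the initial weight $1$ has become $w_i\ge e^{-Ci}$. Eq.~(\ref{push}) then gives the lower bound when $j\ge i$. The remaining values of $j$ are bounded, and for them (\ref{unit}) is immediate.

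\section{Information growth due to scale refinement}

Let $U^\delta$ denote the open $\delta$-neighborhood of a Borel set $U$. Put $N=\lceil C_0\ln(1/\delta)\rceil$, where $C_0>2/(\chi-\eta)$ is large and independent of $f$. Throughout, $\delta$ is small in terms of $f$.

We first compare $\mu$ with $\nu_N$. Consider balls of a fixed small radius $\zeta$ in the metric $\max_{|j|\le N}\mathrm{dist}(f^jx,f^jy)$. By hyperbolicity their diameters are at most $Ce^{-cN}<\delta$. Apply (b), with $2N$ steps, to their images under $g^N$. This shows that the $\mu$- and $\nu_N$-measures of the concentric balls of radii $\zeta$ and $\zeta/3$ are all comparable. Take a maximal $\zeta$-separated subset of $U$ in this metric. The larger balls centered at its points cover $U$, while the smaller ones are disjoint and lie in $U^\delta$. Hence
\begin{equation}\label{cut}
\mu(U)\le C_f\,\nu_N(U^\delta),\qquad\nu_N(U)\le C_f\,\mu(U^\delta).
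\end{equation}

Next we replace $N$ by a shorter time. Let $U$ have diameter $O(\delta)$, and lift it to $\mathbb R^d$. Say that a time $n\le N$ \emph{resolves $U$ at scale $\delta$} if
\[
|\pi_EDg^n(x)v|\ge|v|/\delta\qquad(x\in U^{2\delta},\ v\in E).
\]
Slice the space by planes parallel to $E$. Each plane is an admissible graph, to which we give the weight $1$. Let $V_0,V_1,V_2$ be the images under $T^n$ of the slices of $U,U^\delta,U^{2\delta}$. Then $V_1$ contains the unit neighborhood of $V_0$, and $V_2$ contains that of $V_1$.

By (\ref{push}), the integrals of $\rho_N$ and $\rho_n$ over a slice become the integrals of $w_n\cdot\rho_{N-n}\circ\gamma_n$ and $w_n$ over its image. The weight $w_n$ varies by a bounded factor on unit balls. Multiply (\ref{unit}) by $w_n(s_0)$ and integrate over $s_0\in V_2$ for the upper bound and over $s_0\in V_0$ for the lower bound. This gives
\[
c\,(N+2)^{-C}e^{-aN}\int_{V_0}w_n\le\int_{V_1}w_n\cdot\rho_{N-n}\circ\gamma_n\le Ce^{aN}\int_{V_2}w_n .
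\]
Integrating over the planes and using (\ref{cut}), we arrive at the correspondence between time and scale:
\begin{equation}\label{compare}
\mu(U)\le K\nu_n(U^{2\delta}),\qquad\nu_n(U)\le K\mu(U^{2\delta}),\qquad K=\delta^{-2C_0\epsilon^M}.
\end{equation}

The following properties result. The proofs give errors $C\epsilon^{M/2}$ or better. Since $M$ is arbitrary, we state them with $\epsilon^M$, for suitable $r$ and $\epsilon_0$ depending only on $A$, $M$ and $\eta$.

\begin{enumerate}
\item \textbf{Time and scale.} \emph{Eq.~(\ref{main}) holds for all $q>0$. If $A$ is diagonalizable over $\mathbb C$, then $\eta$ can be replaced by $C\epsilon$.}

For the lower bound, take $n=\lfloor\ln(1/\delta)/(\chi+\eta)\rfloor$. Since $\|Dg\|\le e^{\chi+\eta}$, the sum $S_n\psi$ has bounded oscillation on each cell. Let $\varrho_i$ be a value of $\rho_n$ on $Q_i$. By (\ref{Phi}), both
\[
X_1=\sum_ip_i\varrho_i^{q-1}\qquad\text{and}\qquad X_2=\sum_i\delta^d\varrho_i^q
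\]
equal $e^{n\Phi(q)+o(n)}$. H\"older's inequality gives $1+\widetilde R_q\ge X_1^qX_2^{1-q}$ for $q>1$, and the reverse inequality for $0<q<1$. In both cases $d-D_q\ge\sigma_q/(\chi+\eta)$. The case $q=1$ follows by monotonicity, letting $q\uparrow1$. This part does not use (D).

For the upper bound, the time $n=\lceil\ln(1/\delta)/(\chi-\eta)\rceil$ resolves every cell. Each $Q_i^{2\delta}$ meets a bounded number of cells, and each cell meets a bounded number of these neighborhoods. By (\ref{compare}), the sums $\sum_ip_i^q$ and $\sum_i\nu_n(Q_i)^q$ therefore agree within a factor $C_qK^q$. Jensen's inequality on each cell gives, for $q\ne1$,
\[
\frac1{q-1}\ln\sum_i\delta^{d(1-q)}\nu_n(Q_i)^q\le\frac1{q-1}\ln\int\rho_n^q\,dm .
\]
Consequently
\[
d-D_q\le\frac{\sigma_q}{\chi-\eta}+\frac{2C_0\,q\,a}{|q-1|}.
\]
The last term is at most $C\sqrt a$ when $|q-1|\ge\sqrt a$. For the other values of $q$, use monotonicity to pass to the order $1+\sqrt a$, and then (\ref{lip}). The error is again at most $C\sqrt a$.

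If $A$ is diagonalizable, choose the norm so that $B|_E$ is $e^\chi$ times an isometry. Then $\|Dg\|\le e^{\chi+C\epsilon}$, and $T$ expands by at least $e^{\chi-C\epsilon}$. The two choices of $n$ above can then be made with $C\epsilon$ in place of $\eta$.

\item \textbf{Probability of each cell.} \emph{Suppose from here to the end of this section that $\dim E=1$. Let $E_f$ be the line field most contracted by $f$, put $\lambda=\ln\|Dg|_{E_f}\|$, and let $n(x,\delta)$ be the first $n$ with $S_n\lambda(x)\ge\ln(1/\delta)$. For all small $\delta$ and every $x$, the cell $Q(x)$ containing $x$ satisfies}
\begin{equation}\label{local}
\delta^{\epsilon^M}\le\frac{\mu(Q(x))}{\delta^d\,\rho_{n(x,\delta)}(x)}\le\delta^{-\epsilon^M}.
\end{equation}

The dominated splitting $E\oplus F$ persists as a H\"older continuous splitting for $g$ \cite{KH}. Hence $\lambda$ is H\"older and $|\lambda-\chi|\le\eta$. Also $\|Dg^j(y)\|$ and $|\pi_EDg^j(y)v|$, for unit $v\in E$, are both comparable to $e^{S_j\lambda(y)}$.

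Write $n=n(x,\delta)$, and let $y$ range over a ball of radius $C\delta$ about $x$. Suppose that $|S_j\lambda(y)-S_j\lambda(x)|\le1$ on this ball for all $j\le k$, where $k<n-i$ and $i$ is a constant. For those $j$,
\[
|g^jy-g^jx|\le C\delta e^{S_j\lambda(x)}\le Ce^{-(\chi-\eta)(n-j)} .
\]
Summing the H\"older differences of $\lambda$ extends the hypothesis to $k+1$, provided $i$ is large in terms of $f$. By induction it holds up to $n-i$. The same distances control $\psi$, and the last $i$ terms are bounded. Thus $S_n\lambda$ and $S_n\psi$ have oscillation at most $C_f$ on the ball.

It follows that, for fixed small $c$, some time $n+O_f(1)$ resolves $Q(x)$ at scale $c\delta$. The density at that time is comparable to $\rho_n(x)$ near $Q(x)$. Apply the first inequality of (\ref{compare}) to $Q(x)$, and the second to the concentric cube of half the side. This proves (\ref{local}).

\item \textbf{Kaplan-Yorke formula.} \emph{Put $\chi_f=\int\lambda\,d\mu$. Then Eq.~(\ref{KY}) holds, and $D_{KY}=d-\sigma_1/\chi_f$.}

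The Lyapunov exponents of $f$ have sum $-\sigma_1$, and the smallest is $-\chi_f$. Since $0\le\sigma_1<\chi_f$, this gives the stated value of $D_{KY}$. By Birkhoff's theorem,
\[
S_{n(x,\delta)}\psi(x)/\ln(1/\delta)\to\sigma_1/\chi_f
\]
for $\mu$-almost every $x$, and the quotient is bounded. Taking logarithms in (\ref{local}) and integrating with respect to $\mu$ proves (\ref{KY}).

In view of (\ref{incomplete}), the incompleteness index and the information growth of \cite{WNLP} are, at the scale $\delta=e^{-n\chi_f}$ and for large $n$,
\begin{equation}\label{index}
q_*=1-\frac{\sigma_1}{d\,\chi_f}+O(\epsilon^M),\qquad\frac1n\ln(1+R)=-\sigma_1+O(\epsilon^M).
\end{equation}

\item \textbf{The whole spectrum.} \emph{For real $q\ne1$, let $\theta(q)$ be the unique root of $P(\varphi+q\psi-\theta\lambda)=0$. Then}
\begin{equation}\label{spectrum}
\Big|\,d-D_q-\frac{\theta(q)}{q-1}\Big|\le\epsilon^M .
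\end{equation}

This is an analog of Falconer's formula for typical self-affine measures \cite{Falconer}. We have $1+\widetilde R_q(\delta)=\int(\mu(Q(x))/\delta^d)^{q-1}d\mu$. By (\ref{local}), it suffices to show that $\int\rho_{n(x,\delta)}^{q-1}\,d\mu$ is comparable to $\delta^{-\theta(q)}$.

We use a Moran cover, as in \cite{PW}. Take the forward cylinders of a Markov partition for $g$, each stopped at the first length $n$ for which $\sup S_n\lambda\ge\ln(1/\delta)$ on it. They form a partition. On each such cylinder $W$, the difference $n-n(x,\delta)$ is bounded, and H\"older Birkhoff sums have bounded oscillation. Let $\mu_q$ be the equilibrium state of $\varphi+q\psi-\theta(q)\lambda$. The Gibbs property shows that $\mu_q(W)$ is comparable to $\delta^{\theta(q)}\mu(W)e^{(q-1)S_n\psi}$. Summing over $W$ finishes the proof.
\end{enumerate}

\section{Dimension loss in linear response}

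Let $X$ be a $C^\infty$ vector field and $f_t=A\circ(\mathrm{id}+tX)$. Define the Green-Kubo sum
\[
\Gamma=\sum_{n\in\mathbb Z}\int\mathrm{div}X\cdot(\mathrm{div}X)\circ A^n\,dm .
\]
In $C^\alpha$ we have $\psi\circ H=-t\,(\mathrm{div}X)\circ B+O(t^2)$. Fact (c) then gives $\Phi''=\Gamma t^2+O(t^3)$, uniformly on bounded intervals. Since $\Phi(0)=\Phi(1)=0$, one has $\Phi(q)=\frac12q(q-1)\Phi''(\xi)$ for some $\xi$ between $0$ and $\max(1,q)$. For fixed $q>0$, therefore,
\begin{equation}\label{GK}
\sigma_q=\tfrac12q\,\Gamma t^2+O(t^3).
\end{equation}
This standard expansion does not require (D). Under (D), Eq.~(\ref{main}) turns it into
\begin{equation}\label{response}
d-D_q=\frac{q\,\Gamma}{2\chi}\,t^2+o(t^2),
\end{equation}
with remainder $O(t^3)$ if $A$ is diagonalizable. For $q=1$ this is the relation of \cite{ECSB} between dimension loss and transport, now for the true information dimension of these maps. Degenerate perturbations are covered as well. By (\ref{main}), $(d-D_q)/\sigma_q\to1/\chi$ along any $C^\infty$ family for which $\sigma_q$ is bounded below by some power of $|t|$.

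As an example, take
\[
A=\begin{pmatrix}1&1&1\\1&2&2\\1&2&3\end{pmatrix},\qquad X=\Big(\frac{\sin2\pi x_1}{2\pi},0,0\Big).
\]
The characteristic polynomial $z^3-6z^2+5z-1$ is irreducible. Its roots are $1/(4\cos^2(j\pi/7))$, $j=1,2,3$, so there are two different contraction rates and $\chi=2\ln(2\cos(\pi/7))$. Only the term $n=0$ contributes to $\Gamma$, which equals $1/2$. Thus $3-D_q=qt^2/(4\chi)+O(t^3)$, and (\ref{KY}) and (\ref{spectrum}) determine the higher orders.

\section{Non-equilibrium systems with different $q_*$'s}

We first show that (D) is necessary. If it fails, let $k_1,\dots,k_{d'}$ be a basis of the lattice of integer vectors vanishing on $E$, and put $\pi(x)=(k_j\cdot x)_j$. Then $\pi A=A'\pi$ for a hyperbolic automorphism $A'$ of $\mathbb T^{d'}$. As $\pi$ annihilates $E$, the strongest contraction rate $\chi'$ of $A'$ satisfies $0<\chi'<\chi$. Choose $v$ with $k_1\cdot v=1$, and take
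\[
X(x)=v\,\frac{\sin(2\pi k_1\cdot x)}{2\pi}.
\]
The map $f_t$ then projects under $\pi$ to a perturbation of $A'$. Its Jacobian $1+t\cos(2\pi k_1\cdot x)$ depends only on $\pi(x)$. For small $t$, the sum $S_n\psi$ therefore has bounded oscillation on cells up to the time $n=\lfloor\ln(1/\delta)/(\chi'+\eta)\rfloor$. The proof of the lower bound in property~1 gives
\begin{equation}\label{fail}
d-D_q\ge\frac{\sigma_q}{\chi'+\eta}.
\end{equation}
Here $\Gamma=1/2$, because $(A^T)^nk_1\ne\pm k_1$ for $n\ne0$. By (\ref{GK}), Eq.~(\ref{fail}) contradicts (\ref{main}) when $M\ge3$, $2\eta<\chi-\chi'$ and $t$ is small. Hence \emph{the law (\ref{main}) holds for all perturbations of $A$ if and only if $E$ is dense}.

Now let $A=A_1\times A_2$, where each factor satisfies (D), with rates $\chi_1\ge\chi_2$. The subsystems may have different dimensions and, once driven, different indices $q_*$. Without coupling, densities and cell probabilities multiply. Both trace forms in (\ref{R}) then obey the nonadditive rule of \cite{WNLP},
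\[
R_{1+2}=R_1+R_2+R_1R_2 .
\]
For each subsystem alone, with $\Gamma>0$, the ratio
\[
\beta=\lim_{t\to0}\frac{d-D_q}{\sigma_q}
\]
is the inverse of its rate. It depends neither on the driving nor on $q$.

If $\chi_1=\chi_2$, then $E=E_1\oplus E_2$ is dense. The composite system has the same $\beta$ as its parts for \emph{every} perturbation with $\Gamma>0$, including those which couple the subsystems. If $\chi_1>\chi_2$, drive the subsystems separately, with Green-Kubo sums $\Gamma_1$ and $\Gamma_2$. Eqs.~(\ref{GK}) and (\ref{response}) give
\[
\beta=\frac{\Gamma_1/\chi_1+\Gamma_2/\chi_2}{\Gamma_1+\Gamma_2},
\]
which takes every value between $1/\chi_1$ and $1/\chi_2$. So the composite system has a ratio $\beta$ independent of the driving exactly when its parts have the same $\beta$. In this respect $\beta$ behaves like the intensive variable of a zeroth law, whatever the indices $q_*$ of the parts.

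\section{Conclusion}

For every small smooth perturbation of a hyperbolic toral automorphism satisfying (D), one time step produces, to leading order, the information found by refining the scale by the factor $e^\chi$. This holds for trace forms of every positive order, and (D) is the exact condition for it. When the strongest contraction is along a line, the correspondence holds cell by cell and to all orders of perturbation theory. It then determines the incompleteness index, the Kaplan-Yorke formula and all the generalized dimensions to that accuracy.

Several questions remain open. We have not proved the exact equality $D_1=D_{KY}$, and a discrepancy smaller than every power of $\epsilon$ is not excluded. When $\dim E>1$ we obtain only (\ref{main}). The proof uses the arithmetic of a linear equilibrium map, and its constants depend on $d$, so it covers neither general conservative Anosov systems nor a thermodynamic limit. Finally, the results do not address the extremum principle or the blackbody calculation of \cite{WNLP}.

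\begin{thebibliography}{99}

\bibitem{WNLP} Q.A. Wang, L. Nivanen, A. Le M\'ehaut\'e and M. Pezeril, Fractal geometry, information growth and nonextensive thermodynamics, Physica A (2004); arXiv:cond-mat/0311175.

\bibitem{WL} Q.A. Wang and A. Le M\'ehaut\'e, Measuring information growth in fractal phase space, arXiv:cond-mat/0305540.

\bibitem{FKYY} P. Frederickson, J.L. Kaplan, E.D. Yorke and J.A. Yorke, The Liapunov dimension of strange attractors, J. Differential Equations {\bf 49} (1983) 185.

\bibitem{Young} L.-S. Young, Dimension, entropy and Lyapunov exponents, Ergodic Theory Dynam. Systems {\bf 2} (1982) 109.

\bibitem{CELS} N.I. Chernov, G.L. Eyink, J.L. Lebowitz and Ya.G. Sinai, Steady-state electrical conduction in the periodic Lorentz gas, Commun. Math. Phys. {\bf 154} (1993) 569.

\bibitem{LY85} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms II, Ann. of Math. {\bf 122} (1985) 540.

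\bibitem{LY88} F. Ledrappier and L.-S. Young, Dimension formula for random transformations, Commun. Math. Phys. {\bf 117} (1988) 529.

\bibitem{GH} M. Gr\"oger and B.R. Hunt, Coupled skinny baker's maps and the Kaplan-Yorke conjecture, Nonlinearity {\bf 26} (2013); arXiv:1303.0030.

\bibitem{GPU} D. Galli, E. Passaglia and A. Ulliana, Geometric properties of higher dimensional solenoidal attractors, arXiv:2607.27089.

\bibitem{LPZ} J. Li, W. Pan and Z. Zhang, Dimension of affine iterated function systems on $\mathbb R^d$, arXiv:2610.15485.

\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.

\bibitem{ECSB} D.J. Evans, E.G.D. Cohen, D.J. Searles and F. Bonetto, Note on the Kaplan-Yorke dimension and linear transport coefficients, J. Stat. Phys. {\bf 101} (2000) 17; arXiv:cond-mat/9911455.

\bibitem{AK} K. Aoki and D. Kusnezov, Lyapunov exponents, transport and the extensivity of dimensional loss, arXiv:nlin/0204015.

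\bibitem{Katz} Y. Katznelson, Ergodic automorphisms of $T^n$ are Bernoulli shifts, Israel J. Math. {\bf 10} (1971) 186.

\bibitem{Dol} D. Dolgopyat, On differentiability of SRB states for partially hyperbolic systems, Invent. Math. {\bf 155} (2004) 389.

\bibitem{Bowen} R. Bowen, {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{RuelleBook} D. Ruelle, {\it Thermodynamic Formalism}, Addison-Wesley, 1978.

\bibitem{KH} A. Katok and B. Hasselblatt, {\it Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Ruelle97} D. Ruelle, Differentiation of SRB states, Commun. Math. Phys. {\bf 187} (1997) 227.

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, Dimension and product structure of hyperbolic measures, Ann. of Math. {\bf 149} (1999) 755.

\bibitem{Falconer} K.J. Falconer, Generalized dimensions of measures on self-affine sets, Nonlinearity {\bf 12} (1999) 877.

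\bibitem{PW} Ya. Pesin and H. Weiss, A multifractal analysis of equilibrium measures for conformal expanding maps and Moran-like geometric constructions, J. Stat. Phys. {\bf 86} (1997) 233.

\end{thebibliography}

\end{document}
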